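\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{construction}{Construction}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\be}{\mathbf{e}}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}

\title{A short proof that help-by-transfer functional repair attains the optimal storage-bandwidth tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Gao and Shum showed that, when every surviving node takes part in a repair, the optimal tradeoff between storage and repair bandwidth can be attained with helpers that only read and forward stored packets. Their codes work over one finite field, use bounded memory, and withstand any infinite sequence of single-node failures. In this paper, we give a short, elementary proof of this theorem. We arrange the stored packets in an array with one row for each of the $n$ nodes, and split the array into nested hooks. For a file of $B$ packets, we maintain a single invariant: any $B$ packets, of which at most $n-h$ lie in the $h$-th hook for each $h$, are linearly independent. Two counting arguments and a union bound show that the invariant implies data recovery and can be restored after a failure. The proof needs no flow graph, no matroid theory and no analysis of the failure history. It covers all parameters and all field sizes of the original theorem.
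\end{abstract}

\section{Introduction}

A distributed storage system has to keep a file available while its nodes fail and are replaced. In the regenerating-code model of Dimakis \emph{et al.}~\cite{DGWR10}, each of $n$ nodes holds $\alpha$ packets, and any $k$ nodes must determine a file of $B$ packets. A failed node is replaced by a newcomer, which receives $\beta$ packets from each of $d$ helpers. These parameters obey the cut-set bound
\begin{equation}
 B\leq \sum_{s=1}^{k}\min\{\alpha,(d-s+1)\beta\},
 \label{eq:cutset}
\end{equation}
which defines a piecewise linear tradeoff between the storage $\alpha$ and the repair bandwidth $d\beta$. Under {\em functional repair}, the newcomer may store packets different from the lost ones. Wu~\cite{Wu10} proved that the bound is then attainable over a field whose size does not depend on the number of repairs. If the lost packets have to be reproduced exactly, the bound is in general out of reach~\cite{Tian14}.

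The cut-set bound counts what a helper sends, but the helper may have to read much more from its disk. The disk I/O is smallest under {\em help-by-transfer} (HBT) repair, where a helper forwards $\beta$ of its stored packets unchanged. Such a repair is {\em access-optimal}, in that nothing is read that is not sent. Functional-repair codes of this kind were studied at the minimum-storage point in~\cite{SH12,HLS13}, and were constructed for $k=d=n-1$ by Hollmann~\cite{Hollmann25}. Gao and Shum~\cite[Theorem~23]{GS1} obtained them for $d=n-1$, for every $k$ and at every vertex of the tradeoff curve. This is the theorem that we reprove.

The proof in~\cite{GS1} records the whole repair process in a signal flow graph. It traces vertex-disjoint paths backward through this graph by examining the intervals between successive failures of a node, and then builds linear representations of the associated gammoids. Two later papers develop the same framework. In~\cite{GS2}, Gao and Shum treat $d\leq n-1$ with helpers selected by the scheme, and guide the paths by configurations of candidate helpers defined over the entire failure sequence. In~\cite{GH}, Gao and Hou treat simultaneous failures at the minimum-storage point by bounding vertex cuts and applying Menger's theorem.

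In this paper, we replace the study of the failure history by an explicit condition on the current contents of the nodes. Our contributions are the following.

\begin{itemize}
\item We partition the stored packets into $\alpha$ {\em hooks}, and call a set of $B$ packets {\em sparse} if it takes at most $n-h$ packets from the $h$-th hook for each $h$. We show that any $k$ nodes contain a sparse set, and that a set of surviving packets which is sparse after a repair was already sparse before it. Each fact takes a few lines of counting.

\item We deduce the theorem of Gao and Shum by keeping all sparse sets linearly independent. Only one repair has to be examined, and the only algebra needed is a Vandermonde matrix and a union bound over hyperplanes. No result of~\cite{GS1,GS2,GH} is used.
\end{itemize}

Several ingredients come from earlier work. Our rule for selecting packets is the case $d=n-1$ of the recency rule in~\cite[Construction~1]{GS2}, written as a move-to-front operation on an array. The staircase set in Lemma~\ref{lem:recovery} is the terminal set in~\cite[Eq.~(6)]{GS2}. The strategy of strengthening the recovery property until it reproduces itself under repair appears in~\cite{Wu10,HLS13,HP13} and in the rank requirements of~\cite{GS2}. Choosing encoding vectors one at a time outside a list of hyperplanes is standard in network coding~\cite{Jaggi05}, and is applied to the present problem in~\cite{GS2,GH}. The new ingredient, as far as we know, is the hook condition together with Lemma~\ref{lem:repair}, which makes the graph unnecessary.

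Table~\ref{tab:comparison} compares the proofs. Our aim is simplicity. We do not address the additional regimes of~\cite{GS2,GH}, and although our field-size requirement is never worse than that of~\cite{GS1}, those of~\cite{GS2,GH} can be better than ours.

\begin{table}[ht]
\centering
\caption{Proofs of Access-optimal Functional Repair (Field Sizes Are for Single Failures with $d=n-1$)}
\label{tab:comparison}
\begin{tabular}{llll}
\toprule
\textbf{Proof} & \textbf{Tradeoff points} & \textbf{Argument for recovery} & \textbf{Field size}\\
\midrule
Gao and Shum~\cite{GS1} & All & Paths through the failure history & $>\binom{n\alpha}{B}-\binom{(n-1)\alpha}{B}$\\[1mm]
Gao and Shum~\cite{GS2} & All & Paths guided by configurations & $\geq\max\{n\alpha,\ \alpha!(\alpha+1)^{n-1}\}$\\[1mm]
Gao and Hou~\cite{GH} & Minimum storage & Vertex cuts and Menger's theorem & $\geq\max\{n\alpha,\ \binom{n\alpha-2}{B-1}+1\}$\\[1mm]
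This paper & All & Hook counts in a single repair & $>\binom{n\alpha-1}{B-1}$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:problem} fixes the model and states the theorem. Section~\ref{sec:array} describes the array and the repair rule, Section~\ref{sec:sparse} proves the two counting lemmas, and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:conclusion} concludes. The appendix, which the main proof does not use, extends the argument to every packet-selection rule allowed in~\cite{GS1}.

\section{Problem Formulation and Main Theorem}
\label{sec:problem}

We write $[a]=\{1,\ldots,a\}$. Fix integers $1\leq\ell\leq k\leq n-1$, and let
\begin{equation}
 d=n-1,\qquad \beta=1,\qquad \alpha=n-\ell,\qquad
 B=\sum_{s=1}^{k}\min\{\alpha,n-s\}=k\alpha-\binom{k-\ell+1}{2}.
 \label{eq:para}
\end{equation}
These parameters meet~\eqref{eq:cutset} with equality. Up to scaling, they run through the vertices of the tradeoff curve, from the minimum-bandwidth point at $\ell=1$ to the minimum-storage point at $\ell=k$.

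The file is a vector $\mathbf{m}\in\Fq^B$. Each node stores $\alpha$ {\em packets} of the form $\mathbf{m}\cdot\be$, where $\be\in\Fq^B$ is the {\em global encoding vector} of the packet. The $(n,k)$ {\em recovery property} holds if the global encoding vectors in any $k$ nodes span $\Fq^B$.

At each {\em stage} $t=0,1,2,\ldots$, an arbitrary node $F_t\in[n]$ fails. In an access-optimal HBT repair, each of the other $n-1$ nodes reads one of its packets and sends it unchanged. The newcomer stores $\alpha$ linear combinations of the received packets, and the helpers keep their contents. A repair rule specifies the packets to be sent and the coefficients of the combinations. It is {\em causal with finite memory} if these are determined by $F_t$ and by a maintained state whose size is bounded independently of $t$.

\begin{theorem}
\label{thm:main}
Let the parameters be as in~\eqref{eq:para}, and let $q$ be any prime power with
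\begin{equation}
 q>\binom{n\alpha-1}{B-1}.
 \label{eq:field}
\end{equation}
Then there are an initial encoding over $\Fq$ and a deterministic, access-optimal, help-by-transfer repair rule such that, for every infinite failure sequence $(F_0,F_1,\ldots)$, the $(n,k)$ recovery property holds at every stage. The rule is causal with finite memory, and the cost of a repair is bounded independently of the number of earlier repairs.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\begin{remark}
By Pascal's identity,
\[
 \binom{n\alpha-1}{B-1}=\binom{n\alpha}{B}-\binom{n\alpha-1}{B}\leq\binom{n\alpha}{B}-\binom{(n-1)\alpha}{B}.
\]
The right-hand side is the bound in~\cite[Theorem~23]{GS1}, so every field allowed there satisfies~\eqref{eq:field}. As usual, the rational points between two adjacent vertices of the curve are reached by running copies of the two corresponding codes side by side.
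\end{remark}

\section{Array Representation of the Repair Process}
\label{sec:array}

We display the stored packets in an $n\times\alpha$ array in which each row holds the packets of one node. The {\em cell} $(i,j)$ lies in the $i$-th row from the top and the $j$-th column from the left. The initial order of the rows and columns is arbitrary. Reordering them is only bookkeeping, and moves no data.

\begin{construction}
Suppose that the node in row $f$ fails, and let $c=\min\{f,\alpha\}$.
\begin{enumerate}
\item Every helper sends its packet in column $c$.
\item Row $f$, which is now empty, is moved to the top, and column $c$ is moved to the far left. The other rows and columns keep their relative order.
\item The newcomer fills row $1$ with linear combinations of the received packets, which now occupy the cells $(2,1),\ldots,(n,1)$.
\end{enumerate}
\end{construction}

In Step~2, row indices smaller than $f$ and column indices smaller than $c$ increase by one. Row indices larger than $f$ and column indices larger than $c$ do not change. The coefficients for Step~3 will be supplied by Lemma~\ref{lem:fill}.

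\begin{definition}[Hook]
For $h\in[\alpha]$, the $h$-th {\em hook} is
\[
 H_h:=\{(i,j)\in[n]\times[\alpha]:\ \min\{i,j\}=h\}.
\]
\end{definition}

Thus $H_h$ consists of the diagonal cell $(h,h)$, the cells to its right, and the $n-h$ cells below it. The hooks partition the array.

\begin{example}
Let $n=5$ and $\alpha=3$. In the middle array below, each packet is labeled by the index of its hook. The outer arrays show where the packets lie after Step~2, for $f=2$ and for $f=4$. Transmitted packets are in boldface, and dots mark empty cells.
\[
\begin{bmatrix}
\cdot&\cdot&\cdot\\ \mathbf{1}&1&1\\ \mathbf{2}&1&3\\ \mathbf{2}&1&3\\ \mathbf{2}&1&3
\end{bmatrix}
\quad\xleftarrow{\ f=2,\ c=2\ }\quad
\begin{bmatrix}
1&1&1\\ 1&2&2\\ 1&2&3\\ 1&2&3\\ 1&2&3
\end{bmatrix}
\quad\xrightarrow{\ f=4,\ c=3\ }\quad
\begin{bmatrix}
\cdot&\cdot&\cdot\\ \mathbf{1}&1&1\\ \mathbf{2}&1&2\\ \mathbf{3}&1&2\\ \mathbf{3}&1&2
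\end{bmatrix}
\]
A hook of index less than $c$ gives one packet to the first column, and its other surviving packets pass to the next hook. The surviving packets of $H_c$ all go to the first column. A hook of index greater than $c$ stays in place.
\end{example}

\section{Sparse Sets}
\label{sec:sparse}

This section is purely combinatorial. After a repair, $H_1$ consists of the newcomer's packets and the $n-1$ packets from which they were computed. A linearly independent set can therefore take at most $n-1$ packets from $H_1$. We lower this allowance by one for each further hook.

\begin{definition}[Sparse set]
A set $X$ of cells is {\em sparse} if $|X|=B$ and
\begin{equation}
 |X\cap H_h|\leq n-h
 \label{eq:sparse}
\end{equation}
for every $h\in[\alpha]$. A set of packets is sparse if the set of cells that it occupies is sparse.
\end{definition}

\subsection{Sparse sets and data recovery}

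\begin{lemma}
\label{lem:recovery}
Any $k$ rows contain a sparse set.
\end{lemma}

\begin{proof}
List the rows from the bottom up as $i_1>i_2>\cdots>i_k$, and let $X$ consist of the first $\min\{\alpha,n-s\}$ cells of row $i_s$, for $s\in[k]$. Then $|X|=B$ by~\eqref{eq:para}.

Fix $h\in[\alpha]$. If $X\cap H_h$ has no cell in row $h$, then it lies among the $n-h$ cells below $(h,h)$. Otherwise $h=i_s$ for some $s$, and the cells of $X\cap H_h$ in row $h$ have column indices between $h$ and $n-s$. Each of the rows $i_1,\ldots,i_{s-1}$ contributes at most one more cell, and the remaining rows contribute none. Hence
\[
 |X\cap H_h|\leq (n-s-h+1)+(s-1)=n-h. \qedhere
\]
\end{proof}

\subsection{Sparse sets and node repair}

\begin{lemma}
\label{lem:repair}
If a set of surviving packets is sparse after Step~2, then it was sparse before Step~2.
\end{lemma}

\begin{proof}
Let $x_h$ and $x'_h$ be the numbers of packets of the set that lie in $H_h$ before and after the step, respectively. We show that $x_h\leq n-h$ by comparing $h$ with $c$.
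\begin{itemize}
\item Suppose $h<c$. The hook $H_h$ meets column $c$ only in the cell $(h,c)$. For any other surviving packet of $H_h$, neither coordinate decreases, and a coordinate equal to $h$ increases by one because $h<c\leq f$. Such a packet moves into $H_{h+1}$. Therefore $x_h\leq x'_{h+1}+1\leq n-h$.

\item Suppose $h=c$. There are cells to the right of $(c,c)$ only if $c<\alpha$, in which case $c=f$ and they belong to the failed node. The surviving packets of $H_c$ thus occupy the cells $(i,c)$ with $c\leq i\leq n$ and $i\neq f$. Since $f\geq c$, there are $n-c$ of them.

\item Suppose $h>c$. Then $c<\alpha$, so $c=f$, and no packet of $H_h$ moves. Therefore $x_h\leq x'_h\leq n-h$. \qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For a nonempty cell $x$, let $\be(x)$ denote the global encoding vector of the packet in $x$. The following property is the invariant of the system.

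\begin{definition}[Good array]
An array, possibly with empty cells, is {\em good} if for every sparse set $X$ of nonempty cells, the $B$ vectors $\be(x)$, $x\in X$, form a basis of $\Fq^B$.
\end{definition}

\begin{lemma}
\label{lem:fill}
Assume~\eqref{eq:field}, and consider a good array whose empty cells all lie in row $1$. Any empty cell $x$ can be filled with a linear combination of the packets in $(2,1),\ldots,(n,1)$ so that the array remains good.
\end{lemma}

\begin{proof}
Let $W$ be the span of the vectors in the cells $(2,1),\ldots,(n,1)$. Consider any set $Y$ of $B-1$ nonempty cells such that $Y\cup\{x\}$ is sparse, and let $U_Y$ be the span of its vectors.

Since $x\in H_1$, the set $Y$ has at most $n-2$ cells in $H_1$. It therefore misses some cell $y$ among $(2,1),\ldots,(n,1)$. As $x$ and $y$ lie in the same hook, $Y\cup\{y\}$ is also sparse, and so its vectors form a basis. Thus $U_Y$ is a hyperplane that does not contain $\be(y)\in W$, and $|U_Y\cap W|=|W|/q$.

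There are at most $\binom{n\alpha-1}{B-1}<q$ such sets $Y$, so some vector of $W$ lies in none of the hyperplanes $U_Y$. With this vector as $\be(x)$, every sparse set $Y\cup\{x\}$ gives a basis. The sparse sets that avoid $x$ are unaffected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start from an array in which any $B$ vectors form a basis. If $B=1$, give every cell the vector $(1)$. If $B\geq2$, then $B\leq k\alpha\leq n\alpha-1$ yields $q>\binom{n\alpha-1}{B-1}\geq n\alpha-1$. We may then give the cells the Vandermonde vectors $(1,a,\ldots,a^{B-1})$ for $n\alpha$ distinct elements $a\in\Fq$. In both cases the array at stage $0$ is good.

Suppose that the array is good at stage $t$ and that a node fails. By Lemma~\ref{lem:repair}, the array obtained after Step~2, whose first row is empty, is good. Applying Lemma~\ref{lem:fill} to the $\alpha$ cells of this row in turn carries out Step~3 and gives a good array at stage $t+1$. Hence the array is good at every stage. By Lemma~\ref{lem:recovery}, any $k$ nodes then hold a basis of $\Fq^B$, which is the $(n,k)$ recovery property.

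In Step~1, each helper reads one packet and sends it unchanged, so the repair is help-by-transfer and access-optimal. To make the rule deterministic, fill the row from left to right, each time using the first coefficient vector, in a fixed ordering of $\Fq^{n-1}$, that keeps the array good. The state consists of the order of the rows, the order of the columns and the $n\alpha$ current global encoding vectors. A repair takes at most $\alpha q^{n-1}\binom{n\alpha-1}{B-1}$ rank computations on $B\times B$ matrices. Neither this bound nor the size of the state depends on $t$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have given a self-contained proof that, for $d=n-1$, access-optimal help-by-transfer repair attains every vertex of the functional-repair tradeoff curve over a fixed field, with bounded memory and for arbitrarily many failures. All that the proof needs to know about past failures is contained in the order of the rows and columns of one array, and the sets to be kept independent are described by $\alpha$ inequalities.

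It would be interesting to find equally simple invariants for $d<n-1$ and for simultaneous failures, the settings of~\cite{GS2} and~\cite{GH}. Another question is whether the search in Lemma~\ref{lem:fill} can be replaced by an algebraic formula over a field of size polynomial in $n$.

\appendices

\section{Extension to All Admissible Choice Functions}

The construction in~\cite{GS1} leaves the helpers some freedom in choosing their packets. We show here that our argument allows the same freedom. Let $p_t(v)\in[\alpha]$ be the index, within node $v$, of the packet that $v$ sends at stage $t$. Following~\cite{GS1}, these {\em choice functions} are called {\em admissible} if
\[
 p_a(v)=p_b(v)\iff F_a=F_b
\]
whenever $a\leq b$ and the set $\{F_a,\ldots,F_b\}$ has at most $\alpha$ elements and does not contain $v$. This is the condition that Algorithm~1 of~\cite{GS1} is designed to meet.

\begin{theorem}
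\label{thm:admissible}
Assume~\eqref{eq:para} and~\eqref{eq:field}. For any admissible choice functions, the coefficients can be selected causally and with finite memory so that the $(n,k)$ recovery property holds at every stage.
\end{theorem}

\begin{proof}
Let $m$ be the number of distinct nodes that have been repaired so far. They will occupy rows $1,\ldots,m$, with the more recently repaired nodes higher up. In this proof, sparse sets are required to satisfy~\eqref{eq:sparse} only for $h\leq m$, and goodness is understood accordingly. Lemma~\ref{lem:recovery} still holds, and the initial array is still good.

Call a cell $(i,j)$ {\em free} if $j\geq\min\{i,m+1\}$, and {\em bound} otherwise. Besides goodness, we maintain the following property, which is vacuous when $m=0$.
\begin{quote}
$(\star)$ Each bound cell $(i,j)$ holds the packet that the node in row $i$ sent in the latest repair of the node in row $j$.
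\end{quote}
Exchanging two rows below row $m$, or the packets in two free cells of one row, does not change the set of packets in any hook $H_h$ with $h\leq m$. These exchanges preserve both goodness and $(\star)$. In particular, we may assume that the failed node is in a row $f\leq m+1$.

Let $c=\min\{f,\alpha\}$, and suppose that the helper in row $i$ sends the packet in $(i,j)$. We first note that $j\geq\min\{i,c\}$. Otherwise $(i,j)$ is bound. From the latest failure of the node in row $j$ up to the present failure, the failed nodes are those in rows $1,\ldots,j$ and $f$. These are $j+1\leq\alpha$ nodes, and the helper is not among them. By $(\star)$, the helper sends the same packet for two different nodes of this window, contrary to admissibility. There are now two cases.
\begin{itemize}
\item Suppose $(i,c)$ is free. Then $j\geq\min\{i,c\}\geq\min\{i,m+1\}$, so $(i,j)$ is free too. An exchange brings the transmitted packet to $(i,c)$.

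\item Suppose $(i,c)$ is bound. Then $i>c$, and so $j\geq c$. If $c=\alpha$, this gives $j=c$. If $c<\alpha$, then $f=c\leq m$. From the previous failure of the node in row $f$ up to the present one, the failed nodes are those in rows $1,\ldots,f$. Admissibility and $(\star)$ again give $j=c$.
\end{itemize}

All transmitted packets now lie in column $c$, and we perform Steps~2 and~3. The new value of $m$ is $m'=\max\{m,f\}$. For $h\leq m$, the proof of Lemma~\ref{lem:repair} bounds $x_h$ using only $x'_h$, or $x'_{h+1}$ with $h+1\leq c\leq m'$, so it remains valid. The proof of Lemma~\ref{lem:fill} remains valid because $m'\geq1$. Hence the new array is good.

Property $(\star)$ holds in column $1$ by construction. For $j\neq c$, Step~2 gives row $j$ and column $j$ the same new index, and it keeps the surviving rows in order. Every other bound cell therefore comes from a bound cell associated with the same two nodes, and $(\star)$ is preserved. This completes the induction. The state consists of $m$, the arrangement of the packets and their global encoding vectors, and so has bounded size.
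\end{proof}

\begin{thebibliography}{11}

\bibitem{DGWR10}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4539--4551, 2010.

\bibitem{Wu10}
Y.~Wu, ``Existence and construction of capacity-achieving network codes for distributed storage,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~28, no.~2, pp.~277--288, 2010.

\bibitem{Tian14}
C.~Tian, ``Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, pp.~967--975, 2014.

\bibitem{SH12}
K.~W. Shum and Y.~Hu, ``Functional-repair-by-transfer regenerating codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012, pp.~1192--1196.

\bibitem{HLS13}
Y.~Hu, P.~P.~C. Lee, and K.~W. Shum, ``Analysis and construction of functional regenerating codes with uncoded repair for distributed storage systems,'' in \emph{Proc. IEEE INFOCOM}, 2013, arXiv:1208.2787.

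\bibitem{Hollmann25}
H.~D.~L. Hollmann, ``A family of optimal linear functional-repair regenerating storage codes,'' \emph{Entropy}, vol.~27, no.~4, art.~376, 2025.

\bibitem{GS1}
M.~Gao and K.~W. Shum, ``Regenerating codes with minimal disk I/O cost achieving optimal tradeoff between storage and repair bandwidth,'' arXiv:2601.09300, 2026.

\bibitem{GS2}
M.~Gao and K.~W. Shum, ``Access-optimal functional-repair regenerating codes,'' arXiv:2612.12948, 2026.

\bibitem{GH}
M.~Gao and H.~Hou, ``Access-optimal centralized functional repair at the MSMR point,'' arXiv:2612.38408, 2026.

\bibitem{HP13}
H.~D.~L. Hollmann and W.~Poh, ``Characterizations and construction methods for linear functional-repair storage codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013, arXiv:1307.5583.

\bibitem{Jaggi05}
S.~Jaggi, P.~Sanders, P.~A. Chou, M.~Effros, S.~Egner, K.~Jain, and L.~M.~G.~M. Tolhuizen, ``Polynomial time algorithms for multicast network code construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~6, pp.~1973--1982, 2005.

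\end{thebibliography}

\end{document}
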